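# Rigorous bounds on the critical temperature of site-diluted spin-1/2 ferromagnets with power-law interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-1/2 ferromagnet on $\mathbb Z^d$ with couplings $J(r)=r^{-n}$, $n>d$, spin-space anisotropy $0\le\Delta\le1$ and concentration $p$ of magnetic sites. The Pair Approximation predicts $T_c\propto p^{n/d}$ at small $p$. We prove this law for the quantum model itself, as upper and lower bounds valid for all $0<p\le1$. For $d<n<2d$ the bounds are uniform in $\Delta$ and include the isotropic Heisenberg model. They also give the divergence of the amplitude as $n\to d$. For every $\Delta<1$ the law holds for all $n>d$ if $d\ge2$, and for $n\le2$ if $d=1$. In all other cases with $d\le2$ the critical temperature is zero, contrary to the approximation. The lower bound remains open only for $\Delta=1$, $d\ge3$, $n\ge2d$.

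**Keywords:** Heisenberg model, XXZ model, site dilution, long-range interactions, critical temperature

## 1. Introduction

In a diluted magnet with long-range exchange, the typical distance between magnetic atoms is of order $p^{-1/d}$. If the exchange decays as $r^{-n}$, this suggests a Curie temperature of order $p^{n/d}$, whereas molecular field theory gives one linear in $p$. Szałowski and Balcerzak [1] derived the non-linear law within the Pair Approximation (PA) for every anisotropy and every $n>d$. They compared it with scaling arguments, with data on dilute magnetic semiconductors, and with simulations of a two-dimensional antiferromagnet [2]. The approximation has no error bound, so it does not establish that the system orders at all.

Rigorous results are most complete for Ising couplings. The undiluted chain orders for $1<n\le2$ [3, 4] and does not order for $n>2$ [5]. Dilution can be handled there by Griffiths' inequalities, which allow one to discard inconvenient sites.

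Much less is known for quantum spins. Kennedy [6] proved order in the undiluted nearest-neighbour model for every $\Delta<1$ and $d\ge2$. At the isotropic point, spontaneous magnetization was proved only in 2026, for translation-invariant finite-range couplings in $d\ge3$ [7]; see also [8]. For power-law couplings in two dimensions, the low-temperature free energy has been obtained [9]. These results do not cover strong dilution. On the scale $p^{n/d}$, close pairs have arbitrarily large couplings and sites in empty regions have arbitrarily small ones, and Griffiths' inequalities are not available to remove either.

In this paper we prove the law $T_c\asymp p^{n/d}$ without any approximation. We also determine, except in one regime, exactly when it holds. To our knowledge these are the first lower bounds of this order for $\Delta>0$. The model is defined in Sec. 2, the theorem is stated and discussed in Sec. 3, and the proofs are given in the Appendices.

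## 2. Theoretical model

Let $\Lambda\subset\mathbb Z^d$ be a cube of side $2^N$. The occupation numbers $\xi_x\in\{0,1\}$ are independent with mean $p$. The Hamiltonian is

$$
\mathcal H=-\sum_{\{x,y\}\subset\Lambda}J_{xy}\,\xi_x\xi_y\left[\Delta\left(S^1_xS^1_y+S^2_xS^2_y\right)+S^3_xS^3_y\right]-h\sum_{x\in\Lambda}\xi_xS^3_x ,
\tag{1}
$$

with $J_{xy}=|x-y|^{-n}$, $n>d$ and $0\le\Delta\le1$. The nearest-neighbour coupling and $k_{\rm B}$ are set to one, and $\beta=1/T$. The spontaneous magnetization and the critical temperature are

$$
m=\lim_{h\downarrow0}\,\liminf_{N\to\infty}\frac1{|\Lambda|}\,\mathbb E\sum_x\xi_x\langle S^3_x\rangle ,\qquad T_c=\sup\{T:m>0\},
$$

with $T_c=0$ if the set is empty. The low-concentration formula of Ref. [1] reads

$$
T_{\rm PA}=\frac12\left[(1+\Delta)^{d/n}+(1-\Delta)^{d/n}\right]^{n/d}\left[\frac{\omega_d\,\Gamma(1-d/n)}{4d}\,p\right]^{n/d},
\tag{2}
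$$

where $\omega_d$ is the area of the unit sphere.

We use an exact graphical representation of the type introduced in Refs. [10, 11]. Let $P_{xy}$ exchange two spins, and let $E_{xy}$ project onto equal values of $S^3$. The bracket in Eq. (1) equals $\frac12[\Delta P_{xy}+(1-\Delta)E_{xy}]-\frac14$.

For each pair of magnetic sites, place two independent Poisson processes on the time circle of length $\beta$: *crosses* at rate $\Delta J_{xy}/2$ and *ties* at rate $(1-\Delta)J_{xy}/2$. Both are called *links*. A line that moves forward in time and changes site at each cross closes into a loop. Loops joined by ties form a *cluster* $C$. Its size $|C|$ is the number of its points at time zero.

Expand $e^{-\beta\mathcal H}$ in the links, noting that the field term commutes with the rest of $\mathcal H$. A spin configuration contributes to the trace exactly when it is constant on every cluster. The Poisson law is therefore reweighted by

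$$
W=\prod_C2\cosh(\beta h|C|/2).
$$

Each cluster is then independently up or down, with odds $e^{\beta h|C|}:1$. From now on, probabilities refer to this law, averaged over $\xi$ unless stated otherwise. For a magnetic site $x$ in the cluster $C_x$,

$$
\langle S^3_x\rangle=\tfrac12\,\mathbb E\left[\tanh(\beta h|C_x|/2)\mid\xi\right].
\tag{3}
$$

To prove $m>0$, it thus suffices to show that a fixed fraction of the sites lies in arbitrarily large clusters. We need three properties of the representation.

**(P1)** Given $\xi$ and the links in any prescribed set of types, pairs and times, the remaining links are stochastically dominated by a Poisson process of rate $J_{xy}$.

**(P2)** Given $\xi$ and all crosses, the ties stochastically dominate a Poisson process of rate $(1-\Delta)J_{xy}/4$.

**(P3)** Given $\xi$ and the spin value at every space-time point, the links between up spins form a Poisson process of rate $J_{xy}/2$.

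For (P1) and (P2), note that an added link merges two clusters, splits one into two, or changes nothing. It therefore multiplies $W$ by a factor in $[\frac12,2]$. We then apply a standard comparison theorem [12]. Suppose that a finite point process has a density relative to a Poisson process of intensity $\mu$, and that adding a point multiplies this density by a factor in $[a,b]$. Then the process lies stochastically between the Poisson processes of intensities $a\mu$ and $b\mu$.

For (P3), note that in the joint law of links and spins, a link between equal spins is unconstrained and carries no weight.

## 3. Results and discussion

**Theorem.** *Let $d\ge1$, $n>d$, $0\le\Delta\le1$ and $0<p\le1$.*

*(a) In all cases,*
$$
T_c\le\left[3^d\,\Gamma(1-d/n)\,p\right]^{n/d}.
$$

*(b) Let $n<2d$. There is $c_d>0$, depending only on $d$, such that $m\ge p/4$ for every $\Delta\in[0,1]$ whenever*
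$$
T\le c_d\,\frac{(2d-n)^6}{n-d}\,p^{n/d}.
$$

*(c) Let $\Delta<1$, and let either $d\ge2$, or $d=1$ and $n\le2$. There is $c=c(d,n,\Delta)>0$ such that $m>0$ whenever $T\le c\,p^{n/d}$.*

*(d) $T_c=0$ if $d=1$ and $n>2$, and also if $\Delta=1$, $d\le2$ and $n\ge2d$.*

The main results are the lower bounds (b) and (c), proved in Appendices B and C. Parts (a) and (d), proved in Appendix A, adapt known arguments [5, 13, 14] and show that the lower bounds are sharp. In the table, $\asymp$ means that the ratio of the two sides is bounded above and below uniformly in $0<p\le1$.

| Lattice | Exponent | $0\le\Delta<1$ | $\Delta=1$ |
|---|---|---|---|
| any $d$ | $d<n<2d$ | $T_c\asymp p^{n/d}$ | $T_c\asymp p^{n/d}$ |
| $d=1$ | $n=2$ | $T_c\asymp p^{2}$ | $T_c=0$ |
| $d=1$ | $n>2$ | $T_c=0$ | $T_c=0$ |
| $d=2$ | $n\ge4$ | $T_c\asymp p^{n/2}$ | $T_c=0$ |
| $d\ge3$ | $n\ge2d$ | $T_c\asymp p^{n/d}$ | upper bound only |

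Wherever (b) or (c) applies, there is no critical concentration, and the linear molecular-field law fails as $p\to0$. For example, the two-dimensional Heisenberg ferromagnet with $n=3$ has $T_c\asymp p^{3/2}$. This is the exponent found numerically for the antiferromagnet in Ref. [2]. On the other hand, Eq. (2) is positive for every $n>d$, so it is qualitatively wrong in the cases listed in (d).

The theorem also controls the amplitude. Since $\Gamma(1-d/n)\le n/(n-d)$, parts (a) and (b) give, for $d<n<2d$,

$$
c_d\,(2d-n)^6\le\frac{(n-d)\,T_c}{p^{n/d}}\le C_d .
$$

Hence for $d<n\le3d/2$ the ratio $T_c/T_{\rm PA}$ lies between two positive constants that depend on $d$ alone. The divergence of Eq. (2) as $n\to d$ is therefore a property of the exact model.

The proof of (b) uses only the mean density of magnetic sites. The same bound holds for correlated or deterministic dilution, so no clustering or ordering of the impurities can lower $T_c$ below this scale.

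Several ideas in the proofs come from earlier work. For (b) we condition on the spins to remove the weight $W$, as Björnberg [15] did on the complete graph. We then double the cycle lengths repeatedly, following Schramm [16]; see also Refs. [17, 18]. What we add is a way to run this scheme on an arbitrary moving set of sites. Each doubling uses its own share of the couplings, on cubes whose size is matched to $p$.

For (c) we merge clusters in a sequence of shrinking cubes, in the manner of Benjamini and Tassion [19]. What we add is control of the moving lines in the presence of close pairs and long jumps. The last step for $d=1$, $n=2$ adapts the renormalization of Refs. [20, 21].

## 4. Final remarks and conclusion

The law $T_c\asymp p^{n/d}$ holds for the diluted quantum ferromagnet in every case in which it orders in one or two dimensions. In higher dimensions it holds for every $\Delta<1$, and for $\Delta=1$ when $n<2d$.

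Two questions are not settled here. First, we have no lower bound for $\Delta=1$, $d\ge3$, $n\ge2d$, although we expect the law to hold there. The condition $n<2d$ is what makes the sum in Eq. (B.6) converge, and going beyond it may require a version of the method of Ref. [7] that tolerates empty regions. Second, we have not shown that $T_c/p^{n/d}$ has a limit as $p\to0$.

## Appendix A: Upper bound and absence of order

The sites of $C_x$ lie in the connected component $K_x$ of the graph of pairs that carry a link. By (P1), this graph is dominated by independent percolation on the magnetic sites, with edge probabilities $1-e^{-\beta J_{xy}}$.

**Part (a).** For every $\rho>0$, at most $(3\rho)^d$ sites $y\neq0$ satisfy $|y|\le\rho$. Hence

$$
\lambda:=p\sum_{y\ne0}\left(1-e^{-\beta J_{0y}}\right)=p\int_0^\infty e^{-u}\,\#\{y\neq0:\beta J_{0y}>u\}\,du\le3^d\,\Gamma(1-d/n)\,p\,\beta^{d/n}.
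$$

If $\lambda<1$, counting self-avoiding paths gives $\mathbb E[\,|K_x|\mid\xi_x=1]\le(1-\lambda)^{-1}$. By Eq. (3), the magnetization is then $O(h)$ uniformly in $\Lambda$, so $m=0$.

**Part (d), $d=1$ and $n>2$.** Consider the dominating percolation with all sites of $\mathbb Z$ occupied. No edge passes over a given lattice bond with probability $\exp(-\beta\sum_{r\ge1}r^{1-n})>0$. By ergodicity, all components are finite. Equation (3) and dominated convergence give $m=0$.

**Part (d), $\Delta=1$.** Let $f$ be real and finitely supported, with $f(x)=1$ at a magnetic site $x$. Bogoliubov's inequality for the operators $S^2_x$ and $\sum_y\xi_yf(y)S^1_y$ gives

$$
\langle S^3_x\rangle^2\le\frac\beta8\Big[\sum_{\{y,z\}\subset\mathbb Z^d}J_{yz}\,(f(y)-f(z))^2+h\sum_yf(y)^2\Big].
$$

For small $k$, the function $\sum_yJ_{0y}(1-\cos k\cdot y)$ is $O(|k|)$ if $d=1$, $n\ge2$. It is $O(|k|^2\log(1/|k|))$ if $d=2$, $n\ge4$. In both cases its reciprocal is not integrable, so the random walk with rates $J_{yz}$ is recurrent. Equivalently, $f$ can be chosen to make the first sum arbitrarily small. Using translates of one such $f$ and letting $h\downarrow0$ gives $m=0$. ∎

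## Appendix B: Lower bound for $d<n<2d$

### B.1 Cycles of up spins

Condition on $\xi$ and on the spin values at all space-time points. The number $U$ of up spins does not depend on time, and $\mathbb EU\le p|\Lambda|$.

Follow the up spins forward in time, now changing site at *every* link, whether cross or tie. The resulting closed trajectories are called *cycles*. The *length* of a cycle is the number of its points at any fixed time. Each cycle lies inside one cluster.

The crosses between opposite spins are fixed by the conditioning. By (P3), the links between up spins are Poisson with rate $J_{xy}/2$. Adding such a link has one of two effects:

- If its endpoints lie on different cycles, the two cycles merge.
- If one endpoint is reached from the other after $l$ periods along a cycle, a cycle of length $l$ splits off.

### B.2 Decomposition of the couplings

An *$i$-cube* is a dyadic subcube of $\Lambda$ of side $2^i$. Write $x\sim_iy$ if $x$ and $y$ lie in the same $i$-cube, in which case $|x-y|\le\sqrt d\,2^i$. Since $n>1$,

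$$
\frac{J_{xy}}2\ge\frac14d^{-n/2}\sum_{i\le N}2^{-in}\,\mathbf 1[x\sim_iy].
\tag{B.1}
$$

For $j\ge0$ define

$$
k_j=2^j,\qquad\alpha=\frac{2d-n}{6d},\qquad\varepsilon_j=\frac{1-2^{-\alpha}}{16}\,k_j^{-\alpha},\qquad\vartheta=1-2^{-(n-d)} .
$$

Then $\sum_j\varepsilon_j=1/16$. Let $i_j$ be the smallest integer with

$$
p\,2^{i_jd}\ge128\,k_j\,\varepsilon_j^{-3}.
\tag{B.2}
$$

Define the rates

$$
g_j(x,y)=\gamma_j\sum_{i=i_j}^N2^{-(i-i_j)n}\,\mathbf 1[x\sim_iy],\qquad\gamma_j=\frac{\vartheta\,\varepsilon_j}{16\,\beta k_j^2}.
\tag{B.3}
$$

They satisfy $g_j\le2\gamma_j$. Fix an integer $j_*$, and take $N$ so large that

$$
\sum_{i=i_j}^N2^{-(i-i_j)(n-d)}\ge\frac1{2\vartheta}\qquad\text{for all }j<j_*.
\tag{B.4}
$$

By Eq. (B.1), we have $\sum_jg_j(x,y)\le J_{xy}/2$ provided that

$$
\sum_j\gamma_j2^{i_jn}\le\tfrac14d^{-n/2}.
\tag{B.5}
$$

We check this condition using the minimality of $i_j$, together with $3n/d-1\le5$ and $n/d-2=-6\alpha$:

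$$
\sum_j\gamma_j2^{i_jn}\le\frac{C_d\,\vartheta}{\beta p^{n/d}}\sum_j\varepsilon_j^{1-3n/d}\,k_j^{n/d-2}\le\frac{C_d\,\vartheta\,\varepsilon_0^{-5}}{\beta p^{n/d}}\sum_jk_j^{-\alpha}\le\frac{C_d'\,(n-d)}{\beta p^{n/d}\,\alpha^6}.
\tag{B.6}
$$

Thus Eq. (B.5) holds under the hypothesis of (b), with a suitable $c_d$.

We may therefore generate the links between up spins in independent stages. First we sample a configuration $\omega_0$ with rate $J_{xy}/2-\sum_{j<j_*}g_j(x,y)$. Then, for $j=0,\dots,j_*-1$, we obtain $\omega_{j+1}$ from $\omega_j$ by adding links with rate $g_j$. The final configuration $\omega_{j_*}$ has the correct law.

### B.3 One doubling step

Let $X_j$ be the total length of the cycles of $\omega_j$ that are shorter than $k_j$. In particular $X_0=0$.

**Lemma 1.** *Conditionally on $\xi$, the spins and $\omega_j$,*
$$
\mathbb E\,X_{j+1}\le X_j+2\varepsilon_j\,p|\Lambda|+2\varepsilon_jU .
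$$

*Proof.* We drop the index on $k_j$, $\varepsilon_j$ and $\gamma_j$. Add the new links one at a time, in the order of independent uniform labels in $[0,1]$.

We keep track of *groups*. Initially the groups are the cycles of $\omega_j$, and two groups are united whenever a new link joins them. Each current cycle lies in one group. A final cycle shorter than $2k$ either lies in a group of total length less than $2k$, or is a proper part of its group. We bound the two contributions separately.

*Cycles that are proper parts of their groups.* Call a cycle *deficient* if it is shorter than $2k$ and is not a whole group. Initially no cycle is deficient.

A merger does not increase the number of deficient cycles. Indeed, if the merged cycle is deficient, then so was one of its two constituents, and the status of every other cycle is unchanged. A split increases the number by at most two, and only if one of the pieces is shorter than $2k$.

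At each time, at most $2kU$ pairs of sites would produce such a split, whatever the current configuration. Since $g_j\le2\gamma$, the expected number of these splits is at most $4\gamma\beta kU$. The expected total length of the final deficient cycles is therefore at most

$$
2k\cdot2\cdot4\gamma\beta kU=\vartheta\varepsilon U\le\varepsilon U .
$$

*Groups of length less than $2k$.* Call a cycle of $\omega_j$ *long* if its length is at least $k$. The other cycles have total length $X_j$. A long cycle can end in a group of length less than $2k$ only if it is shorter than $2k$ and receives no new link to another long cycle.

For $i_j\le i\le N$, call an $i$-cube *thin* at time $t$ if it then contains fewer than $\varepsilon p2^{id}$ points of long cycles. The maximal thin cubes are disjoint, so at each time they contain at most $\varepsilon p|\Lambda|$ such points. Hence the long cycles that spend more than half of their duration in thin cubes have total length at most $2\varepsilon p|\Lambda|$.

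Consider any other long cycle that is shorter than $2k$. It spends a time at least $k\beta/2$ outside all thin cubes. At each such moment and for each $i\ge i_j$, Eq. (B.2) shows that its $i$-cube contains at least

$$
\varepsilon p2^{id}-2k\ge\tfrac12\varepsilon p2^{id}
$$

points of other long cycles. By Eqs. (B.2)–(B.4), the number of new links from this cycle to other long cycles is Poisson with mean at least

$$
\frac{k\beta}2\cdot\gamma\cdot\frac{\varepsilon p2^{i_jd}}2\cdot\frac1{2\vartheta}=\frac{\varepsilon^2p2^{i_jd}}{128\,k}\ge\frac1\varepsilon .
$$

There is no such link with probability at most $e^{-1/\varepsilon}\le\varepsilon$. These cycles thus contribute at most $\varepsilon U$ in expectation. Adding the contributions proves the lemma. ∎

### B.4 Proof of part (b)

Summing Lemma 1 over $j$ and averaging gives

$$
\mathbb EX_{j_*}\le4p|\Lambda|\sum_j\varepsilon_j=p|\Lambda|/4 .
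$$

Given the links, a site in a cluster of size less than $2^{j_*}$ is up with probability at least $1/2$. If it is up, its cycle is shorter than $2^{j_*}$. The expected number of sites in such clusters is therefore at most $p|\Lambda|/2$.

By Eq. (3), the magnetization per lattice site is at least $\frac p4\tanh(\beta h2^{j_*-1})$. Letting $N\to\infty$, then $j_*\to\infty$, and finally $h\downarrow0$ gives $m\ge p/4$. ∎

## Appendix C: Lower bound for $\Delta<1$

### C.1 Units and good cubes

By part (b) we may assume $n\ge2d$. Multiply all lengths by $p^{1/d}$ and all times by $p^{n/d}$. The couplings are again $|x-y|^{-n}$, and the period is now $\beta p^{n/d}$. Below, $c$ and $C$ denote positive constants that depend only on $d$ and $n$.

Uniformly in $p$, for every lattice site $x$ and every $\rho>0$,

$$
p\,\#\{y\neq x:|y-x|\le\rho\}\le C\rho^d,\qquad p\sum_{|y-x|>\rho}|x-y|^{-n}\le C\rho^{d-n}.
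\tag{C.1}
$$

A cube of side $\rho\ge2$ contains on average between $(\rho/2)^d$ and $(2\rho)^d$ magnetic sites.

Put $\kappa=(1-\Delta)/4$. By (P2), given $\xi$ and the crosses, the ties contain a Poisson process of rate $\kappa|x-y|^{-n}$. We use only these ties.

For a large number $L$, set

$$
s=L^{1/8},\qquad r=L^{1/4},\qquad q=\lfloor L^{1/4}\rfloor,\qquad D=L^{1/2},\qquad\ell=L^{1/(16n)} .
$$

We assume $\beta p^{n/d}\ge s$ and use only the time interval $[0,s]$. Tile space by cubes $Q$ of side $L$, and write $aQ$ for the concentric cube of side $aL$. Separately, tile space by *cells* of side $\ell$. We use the following terms.

- A cross is *short* if its length is at most $r$, and *long* otherwise.
- A *track* starts at a magnetic site at time zero and follows the short crosses only.
- A track is *intact* if it meets no endpoint of a long cross. An intact track is part of a loop.
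- A *chain* is a self-avoiding path of $q$ short crosses occurring at increasing times.

With suitable fixed constants, call $Q$ *good* if the following five conditions hold, and *bad* otherwise.

1. Each cell meeting $6Q$ contains between $c\ell^d$ and $C\ell^d$ magnetic sites.
2. For every $x\in6Q$, we have $\sum_{|y-x|>r}\xi_y|x-y|^{-n}\le Cr^{d-n}$.
3. No chain starts in $7Q$.
4. There is a set $G\subset[0,s]$ of measure at least $s/2$ such that, at each time in $G$, every cell meeting $5Q$ has at least half of its magnetic sites on intact tracks.
5. All intact tracks starting in $3Q$ are connected through ties between intact tracks starting in $4Q$.

Condition 3 implies that a track visiting a point of $6Q$ stays within distance $D$ of that point throughout $[0,s]$. Otherwise, erasing the closed excursions from its path would produce a chain starting in $7Q$.

By conditions 1, 3 and 4, at least $cL^d$ intact tracks start in a good cube. By condition 5 they belong to one cluster, and adjacent good cubes have the same cluster.

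### C.2 Good cubes are typical

**Lemma 2.** *For every $\eta>0$ there is $L_0=L_0(d,n,\Delta,\eta)$ with the following property. If $L\ge L_0$, then any $\nu$ cubes whose enlargements $8Q$ are disjoint and contained in $\Lambda$ are all bad with probability at most $\eta^\nu$.*

*Proof.* Assign to each bad cube the first condition that it violates. We show that $\nu$ such cubes are all assigned a given condition with probability at most $\eta_1^\nu$, where $\eta_1\to0$ as $L\to\infty$. This suffices, because some condition is assigned to at least a fifth of the bad cubes. The probability in the lemma is then at most $5\cdot2^\nu\eta_1^{\nu/5}$.

*Condition 1.* Independence and the Chernoff bound give $\eta_1=CL^de^{-c\ell^d}$.

*Condition 2.* If $x'$ is the centre of the cell of $x$, the sum in condition 2 is at most $3^n\sum_y\xi_y(r+|y-x'|)^{-n}$. Choose one such centre $x'_a$ for each cube, and put

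$$
\phi(y)=\sum_{a=1}^\nu(r+|y-x'_a|)^{-n}.
$$

The centres are at least $L$ apart, so $\phi\le Cr^{-n}$. Also $p\sum_y\phi(y)\le C\nu r^{d-n}$. Therefore

$$
\mathbb E\exp\Big(r^n\sum_y\xi_y\phi(y)\Big)\le e^{C\nu r^d}.
$$

Take the constant in condition 2 large enough. Markov's inequality and a sum over the choices of centres then give $\eta_1=CL^de^{-r^d}$.

*Condition 3.* The existence of a chain is an increasing event. By (P1) we may replace the crosses by a Poisson process of rate $|x-y|^{-n}$. The events for different cubes are then independent, since a chain starting in $7Q$ stays in $8Q$.

Fix $\delta$ such that $C\delta^d\le1/4$ in Eq. (C.1). We count the possible sequences of sites. For steps of length at most $\delta$, we require only that the new site be magnetic. If there are $j$ longer steps, their crosses must occur in the prescribed order, which contributes the factor $s^j/j!$. The probability of a chain is thus at most

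$$
CL^d\sum_{j=0}^q\binom qj4^{-(q-j)}\frac{(Cs\delta^{d-n})^j}{j!}\le CL^d\,2^{-q}\,e^{4Cs\delta^{d-n}},
$$

where we used $z^j/j!\le4^{-j}e^{4z}$. This tends to zero because $q/s\to\infty$.

*Condition 4.* Condition on $\xi$ and the short crosses, and suppose that conditions 1–3 hold for all $\nu$ cubes. For each cube choose a time and a cell meeting $5Q$. Let $M\ge c\nu\ell^d$ be the total number of tracks found in the chosen cells at the chosen times. These tracks are distinct and stay in the respective cubes $6Q$.

By (P1) and condition 2, the number of long crosses that meet them is dominated by a Poisson variable of mean at most

$$
CMsr^{d-n}\le CML^{-1/8}.
$$

Each long cross affects at most two tracks. If every chosen cell has fewer than half of its sites on intact tracks, there are at least $M/4$ such crosses. For large $L$ this has probability at most $(CL^{-1/8})^{M/4}\le e^{-M}$.

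Let $f_a$ be the fraction of times at which some cell of the $a$-th cube has this defect. Summing over cells and averaging over the $\nu$ times gives $\mathbb E\prod_af_a\le(CL^de^{-c\ell^d})^\nu$. Violation of condition 4 means $f_a>1/2$, so we may take $\eta_1=2CL^de^{-c\ell^d}$.

*Condition 5.* Condition on $\xi$ and all crosses, and suppose that conditions 1–4 hold. Different cubes use disjoint sets of ties, so it suffices to treat one cube.

Choose $I\le C\log L$ such that $2^I$ exceeds the number of magnetic sites in $4Q$. Let $Q_0=4Q$, and obtain $Q_{i+1}$ from $Q_i$ by removing a boundary layer of width $3D$. For large $L$ we have $Q_I\supset3Q$. Divide $G$ into $I$ sets of equal measure, and reveal the ties in these sets in $I$ rounds.

The revealed ties partition the intact tracks starting in $4Q$ into classes. Let $N_i$ be the number of classes, after $i$ rounds, that contain a track starting in $Q_i$. We claim that $N_{i+1}\le\max(1,N_i/2)$ with high probability.

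This is clear if the intact tracks from $Q_{i+1}$ already lie in one class. Otherwise, fix a class containing some of them, and a time in the current round. Consider the cells meeting the $D$-neighbourhood of $Q_{i+1}$. They form a connected array, and each contains an intact track. All tracks in these cells start in $Q_i$. They include both a member and a non-member of our class.

Some member and some non-member therefore lie in the same or adjacent cells, at distance at most $C\ell$. Hence the class is tied in this round to another class meeting $Q_i$, except with probability at most

$$
\exp\left(-c\kappa\ell^{-n}s/I\right)=\exp\left(-c\kappa L^{1/16}/I\right).
$$

If this succeeds for every class, each new class meeting $Q_{i+1}$ contains at least two old classes meeting $Q_i$. This proves the claim. If all rounds succeed, then $N_I=1$, which gives condition 5. We may thus take $\eta_1=CIL^d\exp(-c\kappa L^{1/16}/I)$. ∎

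### C.3 Proof of part (c) for $d\ge2$

Fix $k$ and a cube $Q$ at distance more than $(k+10)L$ from the boundary of $\Lambda$. Consider a two-dimensional layer of cubes through $Q$. Suppose that $Q$ does not belong to a connected set of at least $k$ good cubes in this layer. Then either $Q$ is bad, or it is surrounded by a circuit of bad cubes, with diagonal steps allowed.

There are at most $j8^j$ such circuits with $j$ cubes. Each contains at least $j/64$ cubes with disjoint enlargements $8Q$. By Lemma 2, the probability of this event is at most

$$
\eta+\sum_{j\ge4}j\,8^j\eta^{j/64},
$$

which is less than $1/2$ for small $\eta$.

Hence, with probability at least $1/2$, at least $cL^d$ sites of $Q$ lie in a cluster of size at least $k$. Since $k$ is arbitrary, Eq. (3) gives $m\ge cp$. This holds whenever $T\le L^{-1/8}p^{n/d}$, and $L$ does not depend on $p$. ∎

### C.4 Proof of part (c) for $d=1$, $n=2$

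Number the intervals $Q$ by integers, and form a graph on the good ones. Join consecutive good intervals. Join two good intervals at index distance $z\ge10$ if there is a tie between intact tracks starting in them.

These ties are longer than $5L$, so they play no role in deciding which intervals are good. Given the crosses and the good intervals, these edges are therefore independent. Each is absent with probability at most

$$
\exp\left(-\kappa s\,(cL)^2(2zL)^{-2}\right)=e^{-\lambda/z^2},
$$

where $\lambda$ is a constant multiple of $\kappa s$. In particular $\lambda\to\infty$ as $L\to\infty$. The intervals in one component of this graph share a cluster.

Define

$$
A_j=(20+j)^4,\quad K_0=8,\quad K_{j+1}=A_jK_j,\quad\theta_0=1,\quad\theta_{j+1}=\theta_j\big(1-2A_j^{-1/2}\big).
$$

Then $\theta_j\ge7/8$ for all $j$. A *$j$-block* is a set of indices $[(i-1)K_j,(i+1)K_j)$ with $i$ an integer. Call it good if the graph restricted to it has a component with at least $2\theta_jK_j$ vertices, and bad otherwise. Consecutive blocks overlap in $K_j$ indices, so the large components of consecutive good blocks intersect.

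Call two $j$-blocks *separated* if the gap between them is at least $K_j$. We prove by induction on $j$ that any $\nu$ mutually separated $j$-blocks, away from the boundary of $\Lambda$, are all bad with probability at most $A_j^{-3\nu}$. For $j=0$ this follows from Lemma 2, if $16\eta\le A_0^{-3}$.

A $(j+1)$-block contains $2A_j-1$ blocks of level $j$. If all of them are good, so is the large block. Suppose that some are bad, but no two bad ones are separated. Then the bad ones lie among three consecutive blocks. On each side of these three, the large components of the good blocks are connected to one another.

If one side has fewer than $\sqrt{A_j}$ blocks, the other side alone makes the large block good, by the definition of $\theta_{j+1}$. Otherwise, the large block is good as soon as one edge joins the large components on the two sides.

Such edges are longer than $2K_j$, so they are independent of everything that determines the $j$-blocks and their components. Use every second block on each side. The $u$-th on the left and the $v$-th on the right each contribute at least $K_j$ vertices, at distance at most $3(u+v)K_j$. All these edges are absent with conditional probability at most

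$$
\exp\Big(-\frac\lambda9\sum_{1\le u,v\le\sqrt{A_j}/2}(u+v)^{-2}\Big)\le A_j^{-c\lambda}.
$$

Take $L$ so large that $c\lambda\ge2$. We have shown that a bad $(j+1)$-block contains either two separated bad $j$-blocks, or one bad $j$-block together with a failed connection. Failed connections in disjoint blocks are conditionally independent. Sum over these alternatives for $\nu$ separated blocks and apply the induction hypothesis. The probability that all $\nu$ blocks are bad is at most

$$
\left(4A_j^2\cdot A_j^{-6}+2A_j\cdot A_j^{-3}\cdot A_j^{-2}\right)^\nu=\left(6A_j^{-4}\right)^\nu\le A_{j+1}^{-3\nu}.
$$

This completes the induction.

For every $j$, a $j$-block is thus good with probability at least $1/2$. It then contains at least $cLK_j$ sites of a single cluster. Since $K_j\to\infty$, Eq. (3) gives $m\ge cp$ whenever $T\le L^{-1/8}p^2$. ∎

## References

1. K. Szałowski and T. Balcerzak, J. Phys. Soc. Jpn. **83**, 044002 (2014); arXiv:1403.6283.
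2. T. Fabritius, N. Laflorencie and S. Wessel, Phys. Rev. B **82**, 035402 (2010).
3. F. J. Dyson, Commun. Math. Phys. **12**, 91 (1969).
4. J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982).
5. D. Ruelle, Commun. Math. Phys. **9**, 267 (1968).
6. T. Kennedy, Commun. Math. Phys. **100**, 447 (1985).
7. OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet* and *Bloch's law for finite-range Heisenberg ferromagnets in three dimensions*, preprints (2026), github.com/openai/math.
8. A. Klippel, *Infinite cycles and the Poisson–Dirichlet law for random interchange*, arXiv:2612.42698.
9. A. Klippel, *Finite- and long-range spin-wave free-energy asymptotics for the two-dimensional quantum Heisenberg ferromagnet*, arXiv:2610.10736.
10. B. Tóth, Lett. Math. Phys. **28**, 75 (1993).
11. M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).
12. H.-O. Georgii and T. Küneth, J. Appl. Probab. **34**, 868 (1997).
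13. N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).
14. P. Bruno, Phys. Rev. Lett. **87**, 137203 (2001).
15. J. E. Björnberg, *Large cycles in random permutations related to the Heisenberg model*, arXiv:1505.06716.
16. O. Schramm, Israel J. Math. **147**, 221 (2005).
17. N. Berestycki, Electron. J. Probab. **16**, 152 (2011).
18. R. Adamczak, M. Kotowski and P. Miłoś, *Phase transition for the interchange and quantum Heisenberg models on the Hamming graph*, arXiv:1808.08902.
19. I. Benjamini and V. Tassion, *Homogenization via sprinkling*, Ann. Inst. H. Poincaré Probab. Stat. **53**, 997 (2017).
20. C. M. Newman and L. S. Schulman, Commun. Math. Phys. **104**, 547 (1986).
21. H. Duminil-Copin, C. Garban and V. Tassion, *Long-range models in 1D revisited*, arXiv:2011.04642.
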